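\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\J}{\mathfrak J}
\newcommand{\q}{\mathfrak q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title[Spectral dimensions by counting dyadic cubes]
{Spectral dimensions of Kre\u{\i}n--Feller operators by counting dyadic cubes}
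\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kre\u{\i}n--Feller operator; spectral dimension; $L^q$-spectrum;
partition entropy; Haar expansion}
\subjclass[2020]{Primary 35P20; Secondary 28A80, 46E35}

\begin{abstract}
We give a short proof of the theorem of Kesseb\"ohmer and Niemann on the
spectral dimensions of the Kre\u{\i}n--Feller operator of a measure $\nu$ in
the $d$-dimensional unit cube with lower $L^\infty$-dimension greater than
$d-2$. We show that, up to logarithmic corrections, counting eigenvalues below
$x$ amounts to counting dyadic cubes $Q$ with $\nu(Q)\ell(Q)^{2-d}\geq1/x$.
This follows from a telescoping sum and the ordinary Poincar\'e inequality. No
trace inequality, extension operator or adaptive approximation theorem is
needed. The proof also shows that both lower spectral dimensions equal the
lower partition entropy, and that the upper spectral dimension is always
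determined by the $L^q$-spectrum.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Introduction and background}

In this article, we give an elementary treatment of the growth of the
eigenvalues of the problem $-\Delta u=\lambda u\nu$, where $\nu$ is a measure
in dimension $d\geq2$. Self-similar measures were studied by Naimark and
Solomyak \cite{NS95}, and Ahlfors--David regular measures by Triebel
\cite{Tri97}; see \cite{End26} for recent Weyl asymptotics in the self-similar
case. Hu, Lau and Ngai \cite{HLN06} showed that the spectrum is discrete
whenever $\dim_\infty(\nu)>d-2$. Under this condition alone, Kesseb\"ohmer and
Niemann \cite[Theorem~C]{KN26} identified the upper spectral dimension with the
zero of a partition function and bounded the lower spectral dimensions from
both sides. They deduced a criterion for the spectral dimension to exist
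\cite[Theorem~D]{KN26}. These results extend their work \cite{KN22} on the line.

The only earlier proof known to us is that of \cite{KN26}. It starts from the
trace inequalities of Adams ($d>2$) and Maz'ya--Preobrazhenskii ($d=2$) for
$L^t(\nu)$, $t>2$; see \cite{Maz11}. These are localised by means of Stein's
extension operator. The resulting partitions are counted by the adaptive
approximation theory of \cite{KN23}, and a continuity argument for the zeros of
the partition functions then allows $t$ to tend to $2$.

Here we expand a function into differences of dyadic averages and keep the term
of a cube $Q$ exactly when $\nu(Q)\ell(Q)^{2-d}\geq1/x$. Each term is constant
on its cube, so its $L^2(\nu)$-norm involves only the number $\nu(Q)$, and the
Poincar\'e inequality for Lebesgue measure suffices to estimate it. Summing over
the levels costs a logarithm, which does not affect any dimension. This one
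computation (Proposition~\ref{prop:approx}) gives the existence of the
embedding, its compactness, and the upper spectral bound, for all $d\geq2$ at
once. Beyond the Poincar\'e inequality on a cube, we use only the density of
smooth functions in $H^1$, the spectral theorem for closed forms, and basic
facts about convex functions.

The individual devices are classical. Telescoping averages are a standard way
to exploit Poincar\'e inequalities \cite{HK00}, and truncated Haar expansions
are basic in nonlinear approximation \cite{CDPX99}. Level-by-level estimates
also underlie the discretisation method for widths, which Kesseb\"ohmer and
Wiegmann \cite{KW23} applied to general measures when the Sobolev space consists
of continuous functions. The partition in Lemma~\ref{lem:entropy} goes back to
Birman and Solomyak \cite{BS67}, and our lower bound uses disjoint bump
functions as in \cite{KN26}. Proposition~\ref{prop:coarse} is a version of
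results of \cite{KN23} without monotonicity. We prove it by the usual Chernoff
bound; the use of large deviations in this setting is due to \cite{KN22,KN23}.

We first fix the definitions, which are those of \cite{KN26}. The routine
construction of the operators is carried out in the appendix.

\subsection{Dirichlet and Neumann forms}\label{subsec:forms}

Let $\Q\coloneqq(0,1)^d$, $d\geq2$, and let $\nu$ be a finite non-zero Borel
measure whose support is a compact subset of $\Q$. We write $\Lambda$ for
Lebesgue measure, and $\|\cdot\|$ and $\|\cdot\|_\nu$ for the norms of
$L^2(\Q,\Lambda)$ and $L^2(\nu)$. The family $\D_n$ consists of the cubes
$Q=2^{-n}(k+(0,1]^d)$, $k\in\{0,\dots,2^n-1\}^d$, of side length
$\ell(Q)=2^{-n}$, and $\D\coloneqq\bigcup_{n\geq0}\D_n$. The cube of level $0$
is identified with $\Q$. \emph{Throughout the paper we assume}
\begin{equation}\label{eq:HLN}
\dim_\infty(\nu)\coloneqq\liminf_{n\to\infty}
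\frac{\log\max_{Q\in\D_n}\nu(Q)}{\log2^{-n}}>d-2.
\end{equation}

Put $V^N\coloneqq H^1(\Q)$ and $V^D\coloneqq H^1_0(\Q)$. We shall prove that
restriction of functions in $\mathcal C^\infty(\ol\Q)$ extends to a compact
operator $\iota\colon H^1(\Q)\to L^2(\nu)$. For $B\in\{D,N\}$, the
\emph{Kre\u{\i}n--Feller operator} $\Delta^B_\nu$ is the self-adjoint operator in
$L^2(\nu)$ with quadratic form
\[
\mathcal E^B(g)\coloneqq\min\{\|\nabla u\|^2:u\in V^B,\ \iota u=g\},
\qquad g\in\iota(V^B).
\]
The number of its eigenvalues in $[0,x]$, counted with multiplicity, is
\begin{equation}\label{eq:minmax}
N^B(x)=\max\bigl\{\dim G:G\subset V^B\text{ a subspace},\
\|\nabla u\|^2\leq x\|\iota u\|_\nu^2\text{ on }G\bigr\};
\end{equation}
see the appendix. In particular, $N^D\leq N^N$.

By the \emph{lower and upper exponents} of a function $A$ we mean the lower and
upper limits of $\log A(x)/\log x$ as $x\to\infty$. The exponents of $N^B$ are
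the \emph{lower and upper spectral dimensions} $\ul s^B$ and $\ol s^B$. We write
$s^B$ when they agree.

\subsection{Partition functions and adaptive partitions}

The \emph{partition function} of $f\colon\D\to[0,\infty)$ is
\[
\tau_f(q)\coloneqq\limsup_{n\to\infty}\tau_{f,n}(q),\qquad
\tau_{f,n}(q)\coloneqq\frac1{\log2^n}\log\sum_{Q\in\D_n}f(Q)^q
\qquad(q\geq0,\ 0^0\coloneqq0),
\]
and its \emph{critical exponent} is $q_f\coloneqq\inf\{q\geq0:\tau_f(q)<0\}$.
The choice $f=\nu$ gives the \emph{$L^q$-spectrum}
$\beta_\nu\coloneqq\tau_\nu$. We say that $f$ is \emph{partition-function
regular} if
\begin{enumerate}[label=(\roman*)]
\item $\tau_{f,n}(q)$ converges for all $q$ in some interval
$(q_f-\varepsilon,q_f)$, or
\item $\tau_{f,n}(q_f)$ converges and $\tau_f$ is differentiable at $q_f$.
\end{enumerate}
With $\mathcal N_{\alpha,f}(n)\coloneqq\card\{Q\in\D_n:f(Q)\geq2^{-\alpha n}\}$,
the \emph{optimised coarse multifractal dimensions} are
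\[
\ul F_f\coloneqq\sup_{\alpha>0}\liminf_{n\to\infty}
\frac{\log^+\mathcal N_{\alpha,f}(n)}{\log2^{\alpha n}},\qquad
\ol F_f\coloneqq\sup_{\alpha>0}\limsup_{n\to\infty}
\frac{\log^+\mathcal N_{\alpha,f}(n)}{\log2^{\alpha n}}.
\]
Suppose that $f$ is monotone under inclusion. Among all partitions of $\Q$ into
dyadic cubes with $f(Q)<1/x$, let $M_f(x)$ be the least possible number of
members with $f(Q)>0$. The exponents of $M_f$ are the \emph{partition entropies}
$\ul h_f$ and $\ol h_f$.

The \emph{spectral set functions} are given, for $t\geq2$, by
\[
\J_{\nu,t}(Q)\coloneqq\sup_{R\in\D,\,R\subset Q}\nu(R)^{2/t}\ell(R)^{2-d}L(R),
\qquad
L(R)\coloneqq\begin{cases}1,&d>2,\\ |\log\Lambda(R)|,&d=2.\end{cases}
\]
We set $\J_\nu\coloneqq\J_{\nu,2}$ and
\[
\q\coloneqq q_{\J_\nu},\quad \ul F\coloneqq\ul F_{\J_\nu},\quad
\ol F\coloneqq\ol F_{\J_\nu},\quad \ol h\coloneqq\ol h_{\J_\nu},\quad
\ul h\coloneqq\lim_{t\downarrow2}\ul h_{\J_{\nu,t}}.
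\]

\subsection{Statement of the main results}

Everything will be compared with the counting function
\[
K(x)\coloneqq\card\{Q\in\D:w(Q)\geq1/x\},\qquad\text{where }
w(Q)\coloneqq\nu(Q)\ell(Q)^{2-d}.
\]
The letters $c,C$ stand for positive constants which may change from one
occurrence to the next. They may depend on $\nu$ and on fixed parameters, but
never on $x$, $n$, $Q$ or $u$. By \eqref{eq:HLN} we can fix $\delta>0$ such that
\begin{equation}\label{eq:decay}
\nu(Q)\leq w(Q)\leq C\ell(Q)^\delta\qquad(Q\in\D).
\end{equation}

\begin{mainthm}\label{thm:count}
The embedding $\iota$ exists and is compact, and for all large $x$,
\[
N^N\Bigl(\frac{cx}{(\log x)^2}\Bigr)\leq K(x)\leq C(\log x)\,N^D(Cx).
\]
\end{mainthm}

The next statement contains the main theorem \cite[Theorem~C]{KN26}, in which
the first two equalities appear as inequalities.

\begin{mainthm}\label{thm:chain}
We have
\[
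\ul F\leq\ul s^D=\ul s^N=\ul h\leq\ol h=\ol s^D=\ol s^N=\q=\ol F.
\]
Moreover, $\ul h=\ul h_{\J_\nu}$, and $\q$ is the unique zero both of
$\tau_{\J_\nu}$ and of $q\mapsto\beta_\nu(q)+(d-2)q$.
\end{mainthm}

Thus neither the supremum over subcubes nor the limit $t\downarrow2$ has any
effect on the spectral dimensions. We also recover \cite[Theorem~D]{KN26}.

\begin{mainthm}\label{thm:regular}
If $\J_\nu$ is partition-function regular, then $\ul F=\ol F$ and $s^D=s^N=\q$.
If $d=2$, then $\q=1$, and $\J_\nu$ is partition-function regular whenever
$\beta_\nu$ is differentiable at $1$.
\end{mainthm}

\section{Partition functions and partition entropy}\label{sec:partition}

This section is purely combinatorial. It expresses the partition quantities in
Theorem~\ref{thm:chain} through the exponents of $K$, and it is not needed for
Theorem~\ref{thm:count} apart from the inequality \eqref{eq:levels}.

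\subsection{Counting heavy cubes}

Call $f\colon\D\to[0,\infty)$ \emph{admissible} if
$c\nu(Q)\leq f(Q)\leq C\ell(Q)^\gamma$ for some $\gamma>0$ and all $Q\in\D$.
Given $f$ and $x$, a cube is \emph{heavy} if $f(Q)\geq1/x$ and \emph{light}
otherwise. Let $K_{f,n}(x)$ be the number of heavy cubes in $\D_n$, let
$K_f\coloneqq\sum_{n\geq0}K_{f,n}$, and let $\ul\kappa_f$ and $\ol\kappa_f$ be
the exponents of $K_f$. By \eqref{eq:decay}, $w$ is admissible, and $K=K_w$.

For admissible $f$, heavy cubes occur only in the first $O(\log x)$ levels.
Hence, for large $x$,
\begin{equation}\label{eq:levels}
1\leq K_f(x)\leq C(\log x)\max_nK_{f,n}(x).
\end{equation}
The function $\tau_f$ is finite, since
$c2^{-dn}\leq\max_{Q\in\D_n}f(Q)\leq C$, and convex by H\"older's inequality.
Admissibility also gives $\tau_f(1)\geq0$ and
$\tau_f(q+\eta)\leq\tau_f(q)-\gamma\eta$ for $\eta>0$. Therefore $\tau_f$ is
strictly decreasing, and $q_f\in[1,\infty)$ is its unique zero.

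\begin{prop}\label{prop:coarse}
If $f$ is admissible, then $\ul F_f\leq\ul\kappa_f$ and
$\ol F_f=\ol\kappa_f=q_f$. If $f$ is also partition-function regular, then
$\ul F_f=q_f$.
\end{prop}

\begin{proof}
We have $\mathcal N_{\alpha,f}(n)\leq K_f(x)$ for
$2^{\alpha n}\leq x<2^{\alpha(n+1)}$. This gives $\ul F_f\leq\ul\kappa_f$ and
$\ol F_f\leq\ol\kappa_f$. Put $S_n(q)\coloneqq\sum_{Q\in\D_n}f(Q)^q$. For
$q>q_f$ these sums decay exponentially, so
$K_f(x)\leq x^q\sum_nS_n(q)\leq Cx^q$. Thus $\ol\kappa_f\leq q_f$.

For the converse, let $q\in(0,q_f]$ be a point at which $\tau_f$ is
differentiable, and choose $0<a<-\tau_f'(q)<\alpha$. Fix $\eta\in(0,q)$ so small
that
\begin{equation}\label{eq:tilt}
\tau_f(q+\eta)+a\eta<\tau_f(q),\qquad\tau_f(q-\eta)-\alpha\eta<\tau_f(q).
\end{equation}
Treating separately the cubes with $f(Q)>2^{-an}$, those with
$f(Q)<2^{-\alpha n}$, and the rest, we obtain
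\[
S_n(q)\leq2^{a\eta n}S_n(q+\eta)+2^{-\alpha\eta n}S_n(q-\eta)
+2^{-aqn}\mathcal N_{\alpha,f}(n).
\]
Let $n\to\infty$ along any sequence for which $\tau_{f,n}(q)\to\tau_f(q)$. By
\eqref{eq:tilt} the first two terms on the right are $o(S_n(q))$. Since
$\tau_f(q)\geq0$, it follows that along this sequence
\[
\liminf\frac{\log\mathcal N_{\alpha,f}(n)}{\log2^{\alpha n}}
\geq\frac{aq+\tau_f(q)}{\alpha}\geq\frac a\alpha\,q.
\]
The ratio $a/\alpha$ can be taken arbitrarily close to $1$. Hence
$\ol F_f\geq q$, and even $\ul F_f\geq q$ if $\tau_{f,n}(q)$ converges. A convex
function is differentiable outside a countable set, so we may let
$q\uparrow q_f$. This proves $\ol F_f\geq q_f$ in general and $\ul F_f\geq q_f$
under (i). Under (ii), take $q=q_f$.
\end{proof}

\subsection{Adaptive partitions}

\begin{lem}\label{lem:entropy}
Let $f$ be admissible and monotone, and let it vanish on $\nu$-null cubes. Then
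$\ul h_f=\ul\kappa_f$ and $\ol h_f=\ol\kappa_f$.
\end{lem}

\begin{proof}
By \eqref{eq:levels} it suffices to show, for $x$ so large that $\Q$ is heavy,
that
\[
\max_nK_{f,n}(x)\leq M_f(x)\leq2^dK_f(x).
\]
The maximal light cubes partition $\Q$, and each has a heavy parent. This gives
the second inequality. Now take any partition into light cubes. By monotonicity,
a heavy cube lies in no member of the partition, so it is a union of members. It
has positive mass, so one of these members has positive mass and hence a
positive value of $f$. As the cubes of one level are disjoint, the first
inequality follows.
\end{proof}

\subsection{The spectral set functions}

\begin{lem}\label{lem:compare}
The set function $\J_\nu$ is admissible, and
\[
\ul h=\ul h_{\J_\nu}=\ul\kappa_{\J_\nu}=\ul\kappa_w,\qquad
\ol h=\ol\kappa_{\J_\nu}=\ol\kappa_w.
\]
\end{lem}

\begin{proof}
Fix $\theta\in(0,1)$. We claim that, for all $t\geq2$ close enough to $2$,
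\begin{equation}\label{eq:sandwich}
c\,w(Q)\leq\J_{\nu,t}(Q)\leq C\max_{R\in\D,\,R\subset Q}w(R)^\theta
\qquad(Q\in\D),
\end{equation}
where the maximum exists by \eqref{eq:decay}. The lower bound holds because
$\nu(Q)^{2/t}\geq c\nu(Q)$, $L(Q)\geq1$ for $Q\neq\Q$, and $\J_{\nu,t}(\Q)>0$.
For the upper bound, let $t<2/\theta$. Since
$\nu(R)\leq C\ell(R)^{d-2+\delta}$,
\[
\nu(R)^{2/t}\ell(R)^{2-d}\leq Cw(R)^\theta\ell(R)^{e(t)},\qquad
e(t)\coloneqq(d-2+\delta)(2/t-\theta)-(d-2)(1-\theta).
\]
Now $e(2)=\delta(1-\theta)>0$. For $t$ near $2$ the factor
$\ell(R)^{e(t)}L(R)$ is therefore bounded, which proves the claim.

By \eqref{eq:sandwich} and \eqref{eq:decay}, $f=\J_{\nu,t}$ satisfies the
hypotheses of Lemma~\ref{lem:entropy}. Moreover, every cube with
$f(Q)\geq1/x$ contains a cube $R$ with $w(R)\geq(Cx)^{-1/\theta}$, and different
cubes $Q$ of one level give different cubes $R$. With \eqref{eq:levels} we get
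\[
K(cx)\leq K_f(x)\leq C(\log x)\,K\bigl((Cx)^{1/\theta}\bigr).
\]
Hence $\ul\kappa_w\leq\ul\kappa_f=\ul h_f\leq\ul\kappa_w/\theta$, and likewise
for the upper exponents. Put $t=2$, or let $t\downarrow2$, and then let
$\theta\uparrow1$.
\end{proof}

\section{Upper spectral bounds}\label{sec:upper}

Write $u_Q$ for the Lebesgue average of $u$ over $Q$. The Poincar\'e inequality
on a cube, which follows from the cosine expansion, reads
\begin{equation}\label{eq:poincare}
\int_Q|u-u_Q|^2\dd\Lambda\leq\frac{\ell(Q)^2}{\pi^2}\int_Q|\nabla u|^2\dd\Lambda,
\qquad u\in H^1(\Q),\ Q\in\D.
\end{equation}

\begin{prop}\label{prop:approx}
The embedding $\iota$ exists and is compact. For every large $x$ there is a
bounded operator $T_x\colon H^1(\Q)\to L^2(\nu)$ of rank at most $K(x)$ such that
\begin{equation}\label{eq:approx}
\|\iota u-T_xu\|_\nu\leq C_0\,\frac{\log x}{\sqrt x}\,\|\nabla u\|,
\qquad u\in H^1(\Q),
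\end{equation}
where $C_0$ does not depend on $x$ or $u$.
\end{prop}

\begin{proof}
Put $a_\Q(u)\coloneqq u_\Q$, and $a_Q(u)\coloneqq u_Q-u_{\widehat Q}$ for a cube
$Q$ with parent $\widehat Q$. Define
\[
T_xu\coloneqq\sum_{Q\in\D:\,w(Q)\geq1/x}a_Q(u)\one_Q.
\]
This operator is bounded and has rank at most $K(x)$. We take $x\geq2$ so large
that $w(\Q)\geq1/x$.

Let $n\geq1$ and $Q\in\D_n$. The Cauchy--Schwarz inequality gives
$\ell(Q)^d|a_Q(u)|^2\leq\int_Q|u-u_{\widehat Q}|^2\dd\Lambda$. We sum over $Q$
and apply \eqref{eq:poincare} on the parents. As $4/\pi^2<1$, this yields
\begin{equation}\label{eq:coefficients}
\sum_{Q\in\D_n}\ell(Q)^{d-2}|a_Q(u)|^2\leq\|\nabla u\|^2.
\end{equation}

Now let $u\in\mathcal C^\infty(\ol\Q)$. The sum of $a_Q(u)\one_Q$ over all cubes
of level at most $m$ telescopes to $\sum_{Q\in\D_m}u_Q\one_Q$, which tends to $u$
uniformly as $m\to\infty$. Hence, in $L^2(\nu)$,
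\[
u-T_xu=\sum_{n\geq1}r_n,\qquad
r_n\coloneqq\sum_{Q\in\D_n:\,w(Q)<1/x}a_Q(u)\one_Q.
\]
The cubes occurring in $r_n$ are disjoint, and $\nu(Q)=w(Q)\ell(Q)^{d-2}$. By
\eqref{eq:decay} and \eqref{eq:coefficients},
\[
\|r_n\|_\nu^2=\sum_{Q\in\D_n:\,w(Q)<1/x}w(Q)\,\ell(Q)^{d-2}|a_Q(u)|^2
\leq\min\{1/x,\,C2^{-\delta n}\}\,\|\nabla u\|^2.
\]
Take square roots and sum over $n$. The levels $n\leq\delta^{-1}\log_2x$
contribute at most $x^{-1/2}\|\nabla u\|$ each. The others are dominated by a
geometric series with sum at most $Cx^{-1/2}\|\nabla u\|$. This proves
\eqref{eq:approx} for smooth $u$.

Using one fixed $x$, we see that $\|u\|_\nu\leq C\|u\|_{H^1(\Q)}$ on the dense
subspace $\mathcal C^\infty(\ol\Q)$. So $\iota$ exists, and \eqref{eq:approx}
extends to $H^1(\Q)$. Letting $x\to\infty$ shows that $\iota$ is a norm limit of
operators of finite rank.
\end{proof}

\begin{cor}\label{cor:upper}
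For large $x$ and $y\coloneqq x/(2C_0\log x)^2$, we have $N^N(y)\leq K(x)$.
\end{cor}

\begin{proof}
Suppose that $\|\nabla u\|^2\leq y\|\iota u\|_\nu^2$ on a subspace
$G\subset H^1(\Q)$. If $u\in G$ and $T_xu=0$, then \eqref{eq:approx} gives
$\|\iota u\|_\nu\leq\frac12\|\iota u\|_\nu$. Thus $\iota u=0$ and $\nabla u=0$, so
$u$ is the constant $0$. Therefore $T_x$ is injective on $G$, and
$\dim G\leq K(x)$. Now apply \eqref{eq:minmax}.
\end{proof}

\section{Lower spectral bounds}\label{sec:lower}

\begin{prop}\label{prop:lower}
For large $x$, we have $K(x)\leq C(\log x)\,N^D(Cx)$.
\end{prop}

\begin{proof}
Fix $\varphi\in\mathcal C_c^\infty((-1,2)^d)$ with $\varphi=1$ on $[0,1]^d$, and
put $C_1\coloneqq\int|\nabla\varphi|^2\dd\Lambda$. Choose $n_0$ with
$3\sqrt d\,2^{-n_0}<\dist(\supp\nu,\partial\Q)$. Let $n\geq n_0$, and let
$Q=2^{-n}(k+(0,1]^d)$ satisfy $w(Q)\geq1/x$. Since $Q$ meets $\supp\nu$, the
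function $\varphi_Q(z)\coloneqq\varphi(2^nz-k)$ belongs to
$\mathcal C_c^\infty(\Q)$, and
\[
\|\nabla\varphi_Q\|^2=C_1\ell(Q)^{d-2}\leq C_1x\,\nu(Q)
\leq C_1x\,\|\varphi_Q\|_\nu^2.
\]
Sort these cubes of level $n$ into $3^d$ classes according to $k$ modulo $3$.
Within one class the functions $\varphi_Q$ have disjoint supports, so
$\|\nabla u\|^2\leq C_1x\|u\|_\nu^2$ on their span. By \eqref{eq:minmax},
\[
K_{w,n}(x)\leq3^dN^D(C_1x)\qquad(n\geq n_0).
\]
For large $x$ we have $K_{w,n_0}(x)\geq1$, and hence
$K_{w,n}(x)\leq2^{dn_0}K_{w,n_0}(x)$ for $n<n_0$. The claim follows from
\eqref{eq:levels}.
\end{proof}

\section{Completion of the proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Combine Proposition~\ref{prop:approx}, Corollary~\ref{cor:upper} and
Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Exponents are unchanged by a factor $C\log x$, and also by a continuous
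substitution $y(x)$ with $\log y(x)/\log x\to1$. Theorem~\ref{thm:count} and
$N^D\leq N^N$ therefore give
\[
\ul s^D=\ul s^N=\ul\kappa_w,\qquad\ol s^D=\ol s^N=\ol\kappa_w.
\]
Lemma~\ref{lem:compare}, together with Proposition~\ref{prop:coarse} for
$f=\J_\nu$, gives
\[
\ul F\leq\ul\kappa_w=\ul h=\ul h_{\J_\nu},\qquad\ol\kappa_w=\ol h=\q=\ol F.
\]
Finally, Proposition~\ref{prop:coarse} for $f=w$ shows that
$\q=\ol\kappa_w=q_w$. So $\q$ is the unique zero of $\tau_{\J_\nu}$ and of
$\tau_w$, and $\tau_w(q)=\beta_\nu(q)+(d-2)q$ by the definition of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
In the regular case $\ul F=\q$ by Proposition~\ref{prop:coarse}, so all terms of
the chain in Theorem~\ref{thm:chain} agree.

If $d=2$, then $w=\nu$, and \eqref{eq:sandwich} reads
$c\nu(Q)\leq\J_\nu(Q)\leq C\nu(Q)^\theta$. Hence
$\beta_\nu(q)\leq\tau_{\J_\nu}(q)\leq\beta_\nu(\theta q)$. Letting
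$\theta\uparrow1$ gives $\tau_{\J_\nu}=\beta_\nu$ on $(0,\infty)$, where the
convex function $\beta_\nu$ is continuous. As $\beta_\nu(1)=0$, we have $\q=1$.
The bound $\J_\nu\geq c\nu$ also gives
$\liminf_n\tau_{\J_\nu,n}(1)\geq0=\tau_{\J_\nu}(1)$, so $\tau_{\J_\nu,n}(1)$
converges. Thus (ii) holds if $\beta_\nu$ is differentiable at $1$.
\end{proof}

\section{Applications}

\subsection{Self-conformal measures}

Regularity can now be tested on the $L^q$-spectrum itself.

\begin{cor}
If $\tau_{\nu,n}(q)$ converges for every $q>0$, then $s^D$ and $s^N$ exist, and
both equal the unique solution of $\beta_\nu(q)=(2-d)q$.
\end{cor}

\begin{proof}
The set function $w$ satisfies (i), so $\ul\kappa_w=\ol\kappa_w=q_w$ by
Proposition~\ref{prop:coarse}.
\end{proof}

Peres and Solomyak \cite[Theorem~1.1]{PS00} proved that this limit exists for
every self-conformal measure and every $q>0$, whether or not there are overlaps.
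We thus recover the spectral assertion of \cite[Theorem~E]{KN26}. That theorem
also computes $\tau_{\J_\nu}$ for such measures; the computation is not needed
here, and we do not repeat it.

\subsection{The planar case}

For the existence of the spectral dimension, the differentiability assumption in
Theorem~\ref{thm:regular} can be dropped.

\begin{cor}
If $d=2$, then $s^D=s^N=1$.
\end{cor}

\begin{proof}
Here $w=\nu$. As observed in \cite{KN23}, $M_\nu(x)\geq\nu(\Q)x$, since the
masses of the cubes in a partition add up to $\nu(\Q)$.
Lemma~\ref{lem:entropy} gives $\ul s^D=\ul\kappa_w\geq1=\q$, and
Theorem~\ref{thm:chain} applies.
\end{proof}

For lower bounds on counting functions in terms of the total mass, in far more
general settings, see \cite{GNY04}.

\appendix

\section{The form approach}

We include the standard argument behind Section~\ref{subsec:forms}; compare
\cite{HLN06,KN26}. It uses only the compactness of $\iota$, which was proved in
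Proposition~\ref{prop:approx} without reference to the operators.

By \eqref{eq:poincare} and the boundedness of $\iota$,
\[
\nu(\Q)^{1/2}|u_\Q|\leq\|\iota u\|_\nu+\|\iota(u-u_\Q)\|_\nu
\leq\|\iota u\|_\nu+C\|\nabla u\|.
\]
Using \eqref{eq:poincare} again, we see that
$(\|\nabla u\|^2+\|\iota u\|_\nu^2)^{1/2}$ is an equivalent Hilbert norm on
$V^B$. Let $H^B_\nu$ be the orthogonal complement of $V^B\cap\ker\iota$ in $V^B$
for this norm. For $u\in H^B_\nu$ and $v\in V^B\cap\ker\iota$ we have
$\|\nabla(u+v)\|^2=\|\nabla u\|^2+\|\nabla v\|^2$, and so
$\mathcal E^B(\iota u)=\|\nabla u\|^2$. Thus $\iota$ maps $H^B_\nu$ isometrically
onto $\iota(V^B)$ with the form norm. It follows that $\mathcal E^B$ is a closed
quadratic form whose domain embeds compactly in $L^2(\nu)$. The domain is dense,
since it contains $\mathcal C_c^\infty(\Q)$. Hence $\Delta^B_\nu$ is well defined
and has compact resolvent.

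By the spectral theorem, $N^B(x)$ is the largest dimension of a subspace
$W\subset\iota(V^B)$ on which $\mathcal E^B(g)\leq x\|g\|_\nu^2$. The preimage of
such a $W$ in $H^B_\nu$ is a subspace $G$ as in \eqref{eq:minmax}. Conversely,
let $G$ be as in \eqref{eq:minmax}. Then $\iota$ is injective on $G$, because
$\iota u=0$ forces $\nabla u=0$ and hence $u=0$. Since
$\mathcal E^B(\iota u)\leq\|\nabla u\|^2$, we may take $W=\iota(G)$. This proves
\eqref{eq:minmax}.

\end{document}
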